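# Finite-Sample Conformal Survival Bands for Any Number of Test Patients

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal survival bands screen patients by applying the Benjamini–Hochberg (BH) procedure to censoring-weighted conformal p-values. Their original false discovery rate (FDR) guarantee is asymptotic. It assumes bounded score densities and a test cohort of size $m=o(n^{1/4})$, where $n$ is the calibration size. We show that adding a constant to the square root of each p-value gives FDR control for every $n$ and $m$, without a density assumption or randomization. The constant is of order $n^{-1/2}$ plus the error of the censoring model, and we prove that this order is necessary. We also find the exact range in which the uncorrected procedure is asymptotically valid, which is $m=o(n)$ for accurate weights. An augmented version controls the FDR in finite samples if either the survival model or the censoring model is correct.

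## 1 Introduction

### 1.1 Background and Motivation

A survival model is often used to decide which patients will probably remain event-free beyond a time $t$, and which will probably not. Sesia and Svetnik (2025a) calibrate such decisions with right-censored data. They compute conformal p-values by inverse probability of censoring weighting (IPCW), adjust them by BH, and display the results as bands around individual survival curves.

Their main theorem states that the FDR is asymptotically at most $\alpha$ if the scores have densities bounded above and below and

$$m^2\Big(\sqrt{\log n/n}+\Delta_N\Big)\to0,$$

where $\Delta_N$ is the $L^2$ error of the censoring model. This excludes cohorts comparable in size to the calibration sample, including those in their experiments. They leave finite-sample control and double robustness open, and expect the former to require a much more conservative method.

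### 1.2 Preview of Our Contributions

Let $B$ bound the weights and let $\Delta$ be their relative $L^2$ error. Our main result, Theorem 1, replaces each IPCW p-value $\bar p$ by $(\sqrt{\bar p}+h)^2$. If

$$h\ge\Delta+\frac{1}{1-\alpha}\sqrt{\frac Bn},$$

then BH has FDR at most $\alpha$ for all $n$ and $m$. The correction does not depend on $m$ and has no logarithmic factor.

Theorem 2 shows that the original, uncorrected procedure is asymptotically valid whenever $m(1/n+\Delta^2)\to0$. Theorem 3 proves that this condition is necessary and that the order of $h$ is optimal. Theorem 4 gives a doubly robust finite-sample guarantee.

A uniform confidence band for the p-values would cost a logarithmic or iterated-logarithmic factor. We avoid it through monotonicity. BH stops at a small threshold when the calibration sample contains many null patients, and this is the situation in which the p-values are conservative. For a Poisson sample, the correlation inequality of Harris (1960) would express this fact. For a sample of fixed size, we use an exchange argument.

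### 1.3 Related Work

Selection with conformal p-values is due to Jin and Candès (2023a). Sesia and Svetnik (2025b) add an augmented version of the IPCW method, with an asymptotic doubly robust FDR guarantee. We use their pseudo-outcomes and, as they do, normalize by the sample size.

The closest work on BH with weights is Lim (2026), which treats covariate shift with known weights. It shows that BH can fail, bounds the relative excess FDR by order $\sqrt{Bm/(n\alpha)}$, and matches this order in a Poisson-limit model. Its remedy is a lower BH level, which deteriorates as $m/n$ grows. Theorem 2 is a counterpart of that upper bound for censoring and estimated weights. Theorem 3(a) uses Lim's idea of placing tied non-null patients at the second BH threshold. Our lower bounds also cover all small perturbations of the p-values, joint limits in $n$ and $m$, and cohorts larger than $n$.

With known weights, procedures other than BH have finite-sample guarantees. Examples are weighted conformalized selection under covariate shift (Jin and Candès, 2023b) and the e-value method for bounded losses of Bai and Jin (2026). Here we retain BH, which defines the survival bands, and determine how much its inputs must change. Bates et al. (2023) adjust conformal p-values through simultaneous confidence bands. Our Lemma 2 is a pathwise form of the maximal inequality of Dubins and Schwarz (1988), in the spirit of Acciaio et al. (2013).

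## 2 Methods

### 2.1 Problem Setup and Assumptions

Each patient has covariates $X$, an event time $T$, and a censoring time $C$. For calibration patients $i\le n$ we observe $X_i$, $\tilde T_i=T_i\wedge C_i$, and $E_i=\mathbb I\{T_i<C_i\}$. For test patients we observe only $X_{n+1},\dots,X_{n+m}$.

Fix $t>0$ and $\alpha\in(0,1)$. The $j$th null hypothesis is $T_{n+j}\in\mathcal N$. Here $\mathcal N=(0,t]$ for low-risk screening and $\mathcal N=[t,\infty)$ for high-risk screening. The FDR of a flagged set $\mathcal R$ is

$$\mathrm{FDR}=\mathbb E\left[\frac{\#\{j\in\mathcal R:T_{n+j}\in\mathcal N\}}{|\mathcal R|\vee1}\right].$$

An independent training sample provides a real-valued score $\hat s(t';x)$ and estimates $\hat S_T,\hat S_C$ of the conditional survival functions $S_T,S_C$. We condition on it throughout. The weights are $\hat w=1/\hat S_C$. We assume:

- **(A1)** The $n+m$ patients are i.i.d.
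- **(A2)** $T$ and $C$ are independent given $X$.
- **(A3)** $\hat s(t';x)\ge\hat s(t;x)$ for all $t'\in\mathcal N$ and all $x$.
- **(A4)** $1\le\hat w(T,X)\le B$ almost surely.

The monotone scores of Sesia and Svetnik (2025a) satisfy (A3), and (A4) is the boundedness used in their proofs. Define

$$\rho=\hat w(T,X)\,S_C(T\mid X),\qquad \Delta=\|1-\rho\|_2,\qquad \delta=\sqrt{B/n}.$$

Their error $\Delta_N=\|\hat S_C(T\mid X)-S_C(T\mid X)\|_2$ satisfies $\Delta_N\le\Delta\le B\Delta_N$.

### 2.2 Preliminaries: IPCW Conformal p-Values

Put $Y_i=E_i\hat w(\tilde T_i,X_i)$, $V_i=-\hat s(\tilde T_i;X_i)$, and $v(x)=-\hat s(t;x)$. The original p-value of test patient $j$ is $\hat p(v(X_{n+j}))$, where

$$\hat p(v)=\frac{1+W(v)}{1+\sum_{i\le n}Y_i},\qquad W(v)=\sum_{i\le n}Y_i\,\mathbb I\{V_i\le v\}.$$

Given $p_1,\dots,p_m$, BH finds the largest $k$ for which at least $k$ of them are at most $\alpha k/m$, and flags those patients.

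### 2.3 Corrected Conformal Survival Bands

For $h\ge0$, define

$$\bar p(v)=\frac{B+W(v)}{n},\qquad \tilde p(v)=\big(\sqrt{\bar p(v)}+h\big)^2. \tag{1}$$

Apply BH to the values $\tilde p(v(X_{n+j}))$. The upper end of the band at time $t$ is the BH-adjusted p-value for high-risk screening, capped at one. The lower end is one minus the corresponding quantity for low-risk screening. One value of $h$ serves all levels up to the largest one of interest.

The cost of the correction can be stated deterministically. Suppose BH on $\bar p$ at level $\alpha'$ flags $k\ge1$ patients, and $\sqrt{\alpha'}+h\sqrt{m/k}\le\sqrt\alpha$. Then BH on $\tilde p$ at level $\alpha$ flags all of them. Thus, when a fixed fraction of the cohort is flagged, the loss in level is $O(h)$ however large $m$ is.

### 2.4 Theoretical Guarantees

All proofs are in Appendix A.

**Theorem 1 (Finite-sample FDR control).** *Assume (A1)–(A4), let $n,m\ge1$, and apply BH at level $\alpha$ to the p-values $\tilde p$ in (1).*

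*(a) If $h\ge\Delta+\delta/(1-\alpha)$, then $\mathrm{FDR}\le\alpha$.*

*(b) If $h\ge\delta/(1-\alpha)$, then $\mathrm{FDR}\le(\sqrt\alpha+\Delta\sqrt m)^2$. If also $\rho\ge1/\Gamma$ almost surely, then $\mathrm{FDR}\le\Gamma\alpha$.*

Part (b) requires no knowledge of $\Delta$. The proof also works with $Y_i\mathbb I\{\tilde T_i\in\mathcal N\}$ in place of $Y_i$ and $\|(1-\rho)_+\mathbb I\{T\in\mathcal N\}\|_2$ in place of $\Delta$. For low-risk screening, the weights therefore need to be bounded and accurate only up to time $t$.

The next result concerns the original procedure.

**Theorem 2 (Uncorrected p-values).** *Under (A1)–(A4), for all $n,m\ge1$, BH on $\hat p$ satisfies*

$$\mathrm{FDR}\le\big(\sqrt\alpha+2\sqrt m\,(\delta+\Delta)\big)^2.$$

For fixed $B$ and $\Delta=O(n^{-1/2})$, this extends the range of validity from $m=o((n/\log n)^{1/4})$ to $m=o(n)$. Both theorems are sharp.

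**Theorem 3 (Lower bounds).** *Fix $\alpha\in(0,1)$ and $B>1$, and put $c=(1-\alpha)^2(1-1/B)/1000$. Let $m=m_n$, let $0\le d_n\to0$, and put $\varepsilon_n=\sqrt{B/n}+d_n$. Call an instance (a distribution, a score, and weights) admissible if it satisfies (A1)–(A4) and $\Delta\le d_n$.*

*(a) Suppose $m\to\infty$ and $m\varepsilon_n^2\to0$. There are admissible instances with the following property. Let $p(\cdot)$ be any function, depending on the calibration data, such that*

$$\sup_x\big|\sqrt{p(x)}-\sqrt{\hat p(v(x))}\big|\le c\,\varepsilon_n .$$

*Then BH on the values $p(X_{n+j})$ has $\mathrm{FDR}\ge\alpha+c\sqrt{\alpha m}\,\varepsilon_n$ for all large $n$. The same holds with $\bar p$ in place of $\hat p$.*

*(b) If $m\varepsilon_n^2\not\to0$, there are admissible instances on which BH on $\hat p$ has $\limsup_n\mathrm{FDR}>\alpha$.*

Hence the original procedure is asymptotically valid over all admissible instances **if and only if** $m(1/n+d_n^2)\to0$. For $B\ge2$, the correction in Theorem 1(a) is optimal up to a factor depending only on $\alpha$. The test scores in these instances are uniformly distributed, so assuming that they have a density does not help.

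### 2.5 Extension: Doubly Robust Survival Bands

Sesia and Svetnik (2025a) suggest obtaining double robustness by widening the band until it contains $\hat S_T(t\mid x)$. A patient is then flagged as low-risk if BH flags them and $\hat S_T(t\mid x)\ge1-\alpha$. This rule can fail even with exact weights.

For example, take no censoring and $X$ uniform on $(0,1)$. For $X\le\alpha/2$, let $T=t$ and $\hat S_T(t\mid X)=1-\alpha/2$. Otherwise let $T=2t$ and $\hat S_T(t\mid X)=(1-\alpha)/2$. With their score $\hat S_T(t'\mid x)\mathbb I\{t'\le t\}$, all p-values are at most $\alpha/2+o_P(1)$, so BH flags everyone with probability tending to one. The additional condition retains exactly the null patients. The FDR therefore tends to $1-(1-\alpha/2)^m$, which is close to one for large $m$.

We use augmentation instead. Let $\Psi_i$ be a fixed function of $(X_i,\tilde T_i,E_i)$, with bias

$$\beta(x)=\mathbb P(T\in\mathcal N\mid X=x)-\mathbb E[\Psi\mid X=x].$$

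For any fixed ranking function $v(\cdot)$ and any $\gamma\in(0,1]$, put $W_\pm(v)=\sum_i(\Psi_i)_\pm\mathbb I\{v(X_i)\le v\}$ and

$$\bar p^{\rm DR}(v)=\frac1n\sup_{v'\le v}\max\big\{W_+(v')-W_-(v'),\ \gamma(B+W_+(v'))\big\}.$$

**Theorem 4 (Doubly robust FDR control).** *Assume (A1), $|\Psi|\le B$, and $\min\{\mathbb P(\Psi\le0),\mathbb P(\Psi\ge0)\}\ge z>0$. If*

$$h\ge2\sqrt{\frac B{\gamma n}}+\frac{11}\gamma\sqrt{\frac\alpha{zn}},$$

*then, for all $n,m\ge1$, BH on $(\sqrt{\bar p^{\rm DR}}+h)^2$ satisfies*

$$\mathrm{FDR}\le\alpha+\mathbb E\max_{j\le m}\beta(X_{n+j})_+\le\alpha+\min\{\|\beta\|_\infty,\sqrt m\,\|\beta\|_2\}.$$

For low-risk screening, take the augmented IPCW pseudo-outcome

$$\Psi=\mathbb I\{\tilde T\le t\}\frac{E+(1-E)\hat Q(\tilde T\mid X)}{\hat S_C(\tilde T\mid X)}-\int_0^{\tilde T\wedge t}\frac{\hat Q(u\mid X)}{\hat S_C(u\mid X)}\,d\hat\Lambda_C(u\mid X).$$

Here $\hat Q(u\mid x)=1-\hat S_T(t\mid x)/\hat S_T(u^-\mid x)$, and $\hat\Lambda_C$ is the cumulative hazard of $\hat S_C$. Let $Q$ and $\Lambda_C$ be their true counterparts. Suppose (A2) holds, $T$ and $C$ are continuous given $X$, and the true and fitted survival functions are bounded away from zero on $[0,t]$. Proposition 1 of Sesia and Svetnik (2025b), which holds for an arbitrary ranking function, gives

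$$\beta(x)=-\int_0^t\frac{S_C}{\hat S_C}\,S_T\,(\hat Q-Q)\,(d\Lambda_C-d\hat\Lambda_C),$$

with all functions conditional on $x$. The bias is a product of the two model errors. In particular, **$\mathrm{FDR}\le\alpha$ if either model is correct.**

If $\hat S_C\ge1/B$ on $[0,t]$, the identity $\int_0^u d\hat\Lambda_C/\hat S_C=1/\hat S_C(u)-1$ gives $1-B\le\Psi\le B$. It also gives $\Psi\ge1$ for events observed by time $t$, while $\Psi\le0$ when $\tilde T>t$. Thus $z$ can be any lower bound on the probabilities of these two observable outcomes. For high-risk screening, use $1-\Psi$.

The term containing $\gamma$ controls the variance. With $\gamma=\alpha/(2B)$, it is at most about half of the BH threshold for flagging everyone ranked below $v$ in a large cohort.

## 3 Discussion

A deterministic change of order $n^{-1/2}+\Delta$ on the square-root scale makes conformal survival bands valid for any cohort size. No change of smaller order does so. This lower bound concerns BH on p-values close to the IPCW ones, and it does not rule out other procedures.

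Some limitations remain. The guarantees hold for a horizon and a level chosen in advance. Theorem 1(a) needs an upper bound on $\Delta$. We do not determine the optimal constants, and those in Theorem 4 are large. We have not evaluated the methods numerically.

## Appendix A. Mathematical Proofs

The proofs use three lemmas, which are stated and proved in Section A.5, and the following notation.

**The BH threshold.** Put

$$K=\max\big\{k\le m:\ 1+\#\{j\ge2:p_j\le\alpha k/m\}\ge k\big\},\qquad\sigma=\alpha K/m.$$

**Null mass.** For a lower set $I\subseteq\mathbb R$, let

$$F(I)=\mathbb P\big(T\in\mathcal N,\ -\hat s(T;X)\in I\big),\qquad\mu(I)=\mathbb E[Y\,\mathbb I\{V\in I\}].$$

By (A2), $\mu(I)=\mathbb E[\rho\,\mathbb I\{-\hat s(T;X)\in I\}]$. The Cauchy–Schwarz inequality gives

$$F(I)\le\mu(I)+\Delta\sqrt{F(I)},\qquad\text{and hence}\qquad\sqrt{F(I)}\le\sqrt{\mu(I)}+\Delta. \tag{2}$$

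For a nondecreasing p-value function $p(v)$, Lemma 1 and (A3) give

$$\mathrm{FDR}\le\alpha\,\mathbb E\big[F(\{v:p(v)\le\sigma\})/\sigma\big]. \tag{3}$$

**Uniform labels.** In the proofs of Theorems 1 and 2, set $V_i=+\infty$ when $Y_i=0$. This changes no p-value. By breaking ties at random, attach to each calibration point an i.i.d. uniform label $U_i$ such that $V_i\le v$ exactly when $U_i\le\mathbb P(V\le v)$. The labels are used only in the analysis.

For weights $Y_i\in[0,B]$ and $u\in[0,1]$, put

$$N(u)=\sum_iY_i\,\mathbb I\{U_i\le u\},\qquad g(u)=n\,\mathbb E[Y\,\mathbb I\{U\le u\}].$$

The function $g$ is absolutely continuous. For $s\ge B$, define

$$u_s=\inf\{u:N(u)>s-B\}\wedge1,\qquad Q_s^\pm=\sup_{u\le u_s}\pm\big(g(u)-N(u)\big).$$

Set $Q_s^\pm=0$ for $s<B$. Both processes are nonnegative and nondecreasing in $s$.

Write $\mathcal D$ for the labeled calibration sample, $\mathcal D^+$ for that sample with an independent point $0$ added, and $\mathcal D_{-i}$ for $\mathcal D^+$ without point $i$. The normalizing constant $n$ stays fixed when a formula is evaluated on $\mathcal D^+$.

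### A.1 Proof of Theorem 1

If $h\ge\sqrt\alpha$, nobody is flagged. Otherwise put $\bar x=\sqrt\alpha$ and $\zeta=\max\{\sqrt\sigma,h\}$. For $x\in[h,\bar x]$, define

$$a(x)=x-h,\qquad I_x=\{v:B+W(v)\le n\,a(x)^2\},\qquad q_x=Q^+_{na(x)^2}/n.$$

Then $I_x=\{v:\tilde p(v)\le x^2\}$ and $I_h$ is empty. By (3), it suffices for part (a) to prove

$$\mathbb E[F(I_\zeta)/\zeta^2]\le1. \tag{4}$$

We do so conditionally on the covariates of test patients $2,\dots,m$.

**Step 1: A maximal inequality on the event that BH stops early.** Fix $x$ with $s=na(x)^2\ge B$, and let $f=\mathbb I\{\zeta\le x\}$. Either $f$ vanishes identically, or it is the indicator of finitely many conditions

$$B+W(v_k)>s_k,$$

with fixed positions $v_k$ and fixed levels $s_k\le\alpha n$. These say that each BH threshold above $x^2$ has too few p-values below it. In particular, adding a calibration point cannot decrease $f$.

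Take $H$ and $S$ from Lemma 2 with the sign $+$. By (8) and monotonicity,

$$\mathbb E\Big[f\int H\,dg\Big]\le\mathbb E[(fS)(\mathcal D^+)].$$

Let $k_0=\lfloor\alpha n\rfloor$. Call a point of $\mathcal D^+$ *late* if its label has rank greater than $k_0$. There are $n+1-k_0$ late points.

Deleting a late point $l$ changes neither $f$ nor $S$. This is immediate if $Y_l=0$. If $Y_l>0$, then at least $k_0$ points of weight at least one precede it, because zero weights come last. Hence $B+N(U_l^-)>\alpha n$. The point therefore lies beyond $u_s$, and each condition $B+W(v_k)>s_k$ to which it contributes already holds without it.

Let $U_{(k_0)}$ be the order statistic of the labels in $\mathcal D$, with $U_{(0)}=0$. Point $0$ is late exactly when $U_0>U_{(k_0)}$. Averaging over late points and using exchangeability,

$$\mathbb E[(fS)(\mathcal D^+)]=\frac{\mathbb E\sum_l\mathbb I\{l\text{ late}\}(fS)(\mathcal D_{-l})}{n+1-k_0}=\mathbb E[G\,(fS)(\mathcal D)],$$

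where

$$G=\frac{(n+1)(1-U_{(k_0)})}{n+1-k_0}.$$

The moments of the beta distribution give $\mathbb EG=1$. Thus $\xi=(G-1)_+$ satisfies

$$\mathbb E\xi^2\le\frac{k_0}{(n+1-k_0)(n+2)}\le\frac\alpha{(1-\alpha)n}.$$

Since $0\le S\le s$, Lemma 2 yields

$$\mathbb E[q_x\mathbb I\{\zeta\le x\}]\le\mathbb E\big[(\delta a(x)+\xi a(x)^2)\,\mathbb I\{\zeta\le x\}\big].$$

This also holds when $s<B$, and $\xi$ does not depend on $x$.

**Step 2: Evaluation at the BH threshold.** Let $\omega(x)=1/\{x(x-\Delta/2)\}$. Lemma 3 gives

$$\mathbb E[q_\zeta\omega(\zeta)]\le\delta\,\mathbb E[(\zeta+a(\zeta))\omega(\zeta)]-\delta/\bar x+2\,\mathbb E\big[\xi\sqrt{\bar x/\zeta}\big].$$

Put $\kappa=\delta\alpha/(1-\alpha)$. Then

$$2\xi\sqrt{\bar x/\zeta}\le\frac\kappa\zeta+\frac{\bar x\xi^2}\kappa,\qquad \frac{\bar x\,\mathbb E\xi^2}\kappa\le\frac{\bar x}{n\delta}=\frac{\bar x\delta}B\le\frac\delta{\bar x}.$$

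Also $1/\zeta\le(\zeta+a(\zeta))\omega(\zeta)$. Therefore

$$\mathbb E[q_\zeta\omega(\zeta)]\le\frac\delta{1-\alpha}\,\mathbb E[(\zeta+a(\zeta))\omega(\zeta)]. \tag{5}$$

**Step 3: The correction absorbs the error.** If $v\in I_x$, then $u=\mathbb P(V\le v)$ satisfies $u\le u_s$ for $s=na(x)^2$. Hence $g(u)\le s+Q_s^+$. Letting $v$ increase within $I_x$ gives $\mu(I_x)\le a(x)^2+q_x$.

Write $F=F(I_x)$. By (2) and $2\sqrt F\le x+F/x$,

$$F\Big(1-\frac\Delta{2x}\Big)\le a(x)^2+q_x+\frac{\Delta x}2.$$

Since $x^2-a(x)^2=h(x+a(x))$, this implies

$$\frac F{x^2}-1\le\omega(x)\big\{q_x-(h-\Delta)(x+a(x))\big\}.$$

Evaluate at $x=\zeta$ and use (5). This proves (4), and hence part (a).

**Step 4: Part (b).** Run the same argument with $\mu$ in place of $F$ and $\Delta=0$. It gives $\mathbb E[\mu(I_\zeta)/\zeta^2]\le1$. If $\rho\ge1/\Gamma$, then $F\le\Gamma\mu$, which proves the second bound. The first follows from (2), Minkowski's inequality, and $\zeta^2\ge\alpha/m$. ∎

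### A.2 Proof of Theorem 2

For $\eta\in(0,1)$, let $M_\eta=\sup_u\{(1-\eta)g(u)-N(u)\}\ge0$. We first show that $\mathbb EM_\eta\le B/\eta$.

Replace the sample by one of $\mathrm{Poisson}(n)$ size, and put $\theta=2\eta/B$. For $y\in[0,B]$, we have $e^{-\theta y}-1\le-\theta(1-\eta)y$. Hence $\exp(\theta\{(1-\eta)g-N\})$ is a supermartingale. By Ville's inequality, the Poissonized supremum has mean at most $1/\theta$. The supremum can only increase when points are removed, and a $\mathrm{Poisson}(n)$ variable is at most $n$ with probability at least $1/2$. Thus $\mathbb EM_\eta\le2/\theta=B/\eta$.

Let $I=\{v:\hat p(v)\le\sigma\}$. Every $v\in I$ has $W(v)\le\sigma\sum_iY_i$, so

$$(1-\eta)\,n\mu(I)\le\sigma\sum_iY_i+M_\eta.$$

Since $\sigma\ge\alpha/m$ and $\mathbb EY\le1+\Delta$,

$$\alpha\,\mathbb E[\mu(I)/\sigma]\le\frac{\alpha(1+\Delta)+m\delta^2/\eta}{1-\eta}.$$

The minimum over $\eta$ is $\big(\sqrt{\alpha(1+\Delta)+m\delta^2}+\delta\sqrt m\big)^2$. By (2), (3), and Minkowski's inequality,

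$$\sqrt{\mathrm{FDR}}\le\sqrt\alpha\,(1+\Delta/2)+2\delta\sqrt m+\Delta\sqrt m\le\sqrt\alpha+2\sqrt m\,(\delta+\Delta).\qquad∎$$

### A.3 Proof of Theorem 3

**The instances.** Take a small $\tau>0$ and $\lambda\in[0,1)$, and put $b=(1-\alpha)\tau/\alpha$. Let $X$ be uniform on $(0,1)$, and define two blocks of non-null patients,

$$\mathcal A=(0,b]\cup(b+2\tau,\,2b+2\tau].$$

Let $u(x)$ be the length of $(0,x]\setminus\mathcal A$, so the blocks lie at $u=0$ and $u=2\tau$. We screen for low risk with $\hat s(t';x)=(1-x)\mathbb I\{t'\le t\}$. Let $C\in\{t/2,3t\}$, with the following specification.

| Region | $T$ | $\mathbb P(C=3t\mid X)$ | $\hat w$ |
|---|---|---|---|
| $x\in\mathcal A$ | $2t$ | $1$ | $1$ |
| $x\notin\mathcal A$, $u(x)\le\tau$ | $t$ | $1-\lambda$ | $1$ |
| $x\notin\mathcal A$, $u(x)>\tau$ | $t$ | $1/B$ | $B$ |

Then $\Delta=\lambda\sqrt\tau$. Both $\hat p$ and $\bar p$ depend on $x$ only through $u(x)$. Denote either function by $\pi(u)$.

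We consider two cases. In the first, $\chi=0$, $\lambda=0$, and $\bar\varepsilon=\delta$. In the second, $\chi=1$ and $\bar\varepsilon=\Delta\ge\delta$. Suppose $\tau\to0$ and $\bar\varepsilon^2/\tau\to0$. By passing to subsequences, we may assume that $\chi$ is fixed and $\delta/\bar\varepsilon\to\kappa\in[0,1]$.

**Step 1: Calibration fluctuations.** Define

$$Z_n(y)=\frac{\tau y-\pi(\tau y)}{\bar\varepsilon\sqrt\tau}.$$

The functional central limit theorem gives weak convergence, uniformly on compact sets, to

$$Z(y)=Z^0(y)+\chi\,(y\wedge1).$$

Here $Z^0$ is a continuous centered Gaussian process with independent increments and variance $\kappa^2\{(y\wedge1)/B+(y-1)_+\}$. The offsets and the random denominator of $\hat p$ contribute $o_P(1)$.

Put $\mathsf D=Z^0(2)/2-Z^0(1)$. Direct calculation gives

$$\operatorname{Var}Z(2)=4\operatorname{Var}\mathsf D=\kappa^2(1+1/B),\qquad\operatorname{Cov}(\mathsf D,Z(2))=\kappa^2(1-1/B)/2. \tag{6}$$

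We also need a moment bound. For fixed $c_1>0$ and all $s\ge c_1\tau$,

$$\Big\|\sup_{u\le s}|\pi(u)-u|\Big\|_2\le C\bar\varepsilon\sqrt s,$$

where $C$ does not depend on $n$ or $s$. For $\bar p$ and for $P=(1+W)/n$, this follows from symmetrization and Doob's inequality. For $\hat p$, put $\theta=|1-(1+\sum_iY_i)/n|$. Then $\theta$ is bounded, $\|\theta\|_4\le C\bar\varepsilon$, and $|\hat p-P|=\theta\hat p\le\theta(P+\theta)$. This gives the same bound. Summing over dyadic values of $s$ shows that

$$\Xi_n=\frac{\sqrt\tau}{\bar\varepsilon}\sup_{s\ge c_1\tau}\frac1s\sup_{u\le s}|\pi(u)-u|$$

is bounded in $L^2$.

Now let $|\sqrt p-\sqrt\pi|\le r\bar\varepsilon$ for a constant $r\ge0$. Write $F_p(s)$ for the length of $\{x\notin\mathcal A:p(x)\le s\}$. By Lemma 1,

$$\mathrm{FDR}-\alpha=\frac{\alpha\bar\varepsilon}{\sqrt\tau}\,\mathbb E\Theta_n,\qquad\Theta_n=\frac{\sqrt\tau}{\bar\varepsilon}\Big(\frac{F_p(\sigma)}\sigma-1\Big).$$

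For large $n$, the null values of $u$ have density one on $(0,\alpha)$. Also, $\pi(u)\le\sigma-2r\bar\varepsilon\sqrt\sigma$ implies $p\le\sigma$. Consequently,

$$\Theta_n\ge-2r/\sqrt{c_1}-\Xi_n\quad\text{on }\{\sigma\ge c_1\tau\}.$$

If $y_n=\sigma/\tau$ is tight in $(0,\infty)$, asymptotic equicontinuity of $Z_n$ gives the sharper bound

$$\Theta_n\ge Z_n(y_n)/y_n-2r/\sqrt{y_n}-o_P(1). \tag{7}$$

The first bound will give uniform integrability of the negative parts. Fatou's lemma then applies to (7).

**Step 2: Part (a).** Take $\tau=\alpha/m$ and $r=2c$. Use $\chi=0$ if $d_n<\delta$. Otherwise use $\chi=1$ and $\Delta=d_n$. In both cases $\bar\varepsilon\ge\varepsilon_n/2$. Now $y_n=K\ge1$, so the negative parts of $\Theta_n$ are uniformly integrable.

The values $u(X_{n+j})/\tau$, $j\ge2$, converge to a Poisson process independent of $Z$. It has rate $\alpha$ on $(0,\infty)$ and atoms of intensity $1-\alpha$ at $0$ and $2$. Define

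$$K_0=\max\big\{k\le m:1+\#\{j\ge2:u(X_{n+j})<k\tau\}\ge k\big\}.$$

Both $K$ and $K_0$ are tight. Indeed, Step 1 gives $p/u\to1$ in probability, uniformly over $u\ge\tau$. The number of test points with $u\le(1+\eta)k\tau$ is binomial with mean at most $2+(1+\eta)\alpha k$. For $(1+\eta)\alpha<1$, Chernoff's bound is summable over $k$.

With probability tending to one, only the block at $2\tau$ can make $K$ differ from $K_0$. It can do so only on the event $\mathcal C$ that $K_0=1$ and this block contains one of the test points $j\ge2$.

In the limit, $\mathcal C$ requires no points in $[0,2)$, exactly one point at $2$, and fewer than $j$ points in $(2,2+j]$ for every $j\ge1$. The first two conditions have probability $e^{-2}(1-\alpha)$. By the ballot theorem (Takács, 1967), a random walk with nonnegative integer increments of mean $\alpha<1$ stays strictly below the diagonal with probability $1-\alpha$. Hence

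$$\mathbb P(\mathcal C)\to p_*=e^{-2}(1-\alpha)^2.$$

On $\mathcal C$, outside an event of vanishing probability, $K\in\{1,2\}$. Moreover, $K=2$ if $Z_n(2)>3r$ and $K=1$ if $Z_n(2)<-3r$, because $3>2\sqrt2$. Since $K_0$ is independent of the calibration sample, $Z^0(K_0)/K_0$ has mean zero in the limit. Therefore (7) gives

$$\liminf\mathbb E\Theta_n\ge p_*\Big\{\frac\chi2+\mathbb E[\mathsf D\,\mathbb I\{Z(2)>0\}]-\mathbb E[|\mathsf D|\,\mathbb I\{|Z(2)|\le3r\}]\Big\}-2r.$$

By (6), the first expectation is nonnegative. When $\chi=0$, it equals

$$\frac{1-1/B}{2\sqrt{2\pi(1+1/B)}}\ge\frac{1-1/B}8.$$

For the second expectation, let $\varsigma$ be the standard deviation of $Z^0(2)$. If $\varsigma=0$, the expectation vanishes. Otherwise (6) gives $\mathbb E[|\mathsf D|\mid Z^0(2)=x]\le(|x|+\varsigma)/2$. The product of this bound and the density of $Z^0(2)$ is at most $1/3$, so the expectation is at most $2r$. It follows that

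$$\liminf\mathbb E\Theta_n\ge p_*(1-1/B)/8-4r>8c.$$

Finally, $\alpha\bar\varepsilon/\sqrt\tau\ge\sqrt{\alpha m}\,\varepsilon_n/2$, which proves (a).

**Step 3: Large cohorts.** Suppose $m/n$ is bounded away from zero. Take $\chi=r=0$ and $p=\hat p$, and let $\tau\to0$ with $n\tau\to\infty$. We claim that

$$\liminf\sqrt{n\tau}\,(\mathrm{FDR}-\alpha)>0.$$

Put $J(u)=1+\#\{j\ge2:u(X_{n+j})\le u\}$, and define $Z_n'$ by

$$\frac{\alpha J(\tau y)}m=\tau\big\{\alpha y+(1-\alpha)(1+\mathbb I\{y\ge2\})\big\}+\delta\sqrt\tau\,Z_n'(y).$$

Along a subsequence, $Z'_n$ converges to a centered Gaussian process $Z'$, possibly zero. It is independent of $Z$ and right-continuous at $2$. The dyadic argument of Step 1 gives $|Z_n(y)|+|Z_n'(y)|=O_P(1+y)$ uniformly in $y$.

The threshold $\sigma$ is the largest value of $\alpha J(\tau y)/m$ that is at least $\pi(\tau y)$, provided one exists. This condition on $y$ is

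$$(1-\alpha)\big(y-1-\mathbb I\{y\ge2\}\big)\le\frac\delta{\sqrt\tau}\,(Z_n+Z_n')(y).$$

Since $\delta/\sqrt\tau\to0$, it holds for $y<1$ and fails for $y>1$, apart from shrinking neighborhoods of $1$ and of $2$ on the right. Thus

$$y_n=1+\mathbb I\{Z_n(2)+Z_n'(2)>0\}+o_P(1).$$

Chebyshev's inequality, applied to the first block and to $\sum_iY_i$, shows that $\sigma\ge(1-\alpha)\tau/2$ except with probability $O(1/(n\tau))$. We always have $\Theta_n\ge-\sqrt{n\tau/B}$, so the negative parts are uniformly integrable. By (6) and (7),

$$\liminf\mathbb E\Theta_n\ge\frac{\operatorname{Cov}(\mathsf D,Z(2))}{\sqrt{2\pi\operatorname{Var}(Z(2)+Z'(2))}}>0.$$

The variance of $Z'(2)$ is bounded uniformly over subsequences, which proves the claim.

**Step 4: Part (b).** Along a subsequence, either $m/n$ is bounded away from zero, or $m/n\to0$ and $md_n^2$ is bounded away from zero. In the second case $m\to\infty$.

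For each large integer $j$, define a sequence of admissible instances. In the first case, take $\tau=j/n$ and $\lambda=0$. In the second, take $\tau=\alpha/m$ and $\Delta=1/(j\sqrt m)$.

Suppose every such sequence had $\limsup_n\mathrm{FDR}\le\alpha$. We could then choose $n_j$ increasing arbitrarily fast, with $\mathrm{FDR}\le\alpha+j^{-2}$ for the $j$th instance at $n=n_j$. Along this diagonal, Step 3 gives an excess of order at least $j^{-1/2}$ in the first case. Step 2 gives an excess of order at least $j^{-1}$ in the second. Both are contradictions. ∎

### A.4 Proof of Theorem 4

Use labels for $V_i=v(X_i)$, and put $\mu(I)=\mathbb E[\Psi\,\mathbb I\{v(X)\in I\}]$. We may assume $h<\sqrt\alpha$. Define $\bar x$, $\zeta$, and $a$ as in Section A.1, and let $I_x=\{v:\bar p^{\rm DR}(v)\le a(x)^2\}$.

Given all covariates, patient $j$ is null with probability $\mathbb E[\Psi\mid X=X_{n+j}]+\beta(X_{n+j})$. Lemma 1 therefore gives

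$$\mathrm{FDR}\le\alpha\,\mathbb E[\mu(I_\zeta)/\zeta^2]+\mathbb E\max_j\beta(X_{n+j})_+.$$

We show that $\mathbb E[\mu(I_\zeta)/\zeta^2]\le1$, conditionally on the covariates of test patients $2,\dots,m$.

**Step 1: A pathwise bound.** Put $s=na(x)^2/\gamma$. Form $Q_s^+$ and $g_+$ from the weights $\Psi_+$. Form $Q_s^-$, $g_-$, and $u_s^-$ from the weights $\Psi_-$. Let $q_x=(Q_s^++Q_s^-)/n$.

Take $v\in I_x$ and $u=\mathbb P(V\le v)$. Since $B+W_+(v)\le s$, we have $g_+(u)\le W_+(v)+Q_s^+$. If $u\le u_s^-$, then $g_-(u)\ge W_-(v)-Q_s^-$. Otherwise

$$g_-(u)\ge g_-(u_s^-)\ge s-B-Q_s^-\ge W_+(v)-Q_s^-.$$

In both cases $g_+(u)-g_-(u)\le na(x)^2+nq_x$. Hence $\mu(I_x)\le a(x)^2+q_x$.

**Step 2: Exchange with points of the opposite sign.** Assume $s\ge B$, as otherwise $q_x=0$. The indicator $f=\mathbb I\{\zeta\le x\}$ cannot decrease when a point with $\Psi\ge0$ is added. It cannot increase when a point with $\Psi\le0$ is added.

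Let $J_1$ and $J_2$ count the nonpositive and nonnegative pseudo-outcomes in $\mathcal D$. Put $z_1=\mathbb P(\Psi\le0)$, $z_2=\mathbb P(\Psi\ge0)$, and $G_k=(n+1)z_k/(J_k+1)$.

Apply Lemma 2 to $\Psi_+$ with the sign $+$. Deleting a nonpositive point preserves $S$ and cannot decrease $f$. Averaging over these points of $\mathcal D^+$, when there are any, gives

$$\mathbb E\Big[f\int H\,dg_+\Big]\le\mathbb E[(fS)(\mathcal D^+)]\le\mathbb E[G_1fS]+se^{-nz}.$$

Apply Lemma 2 to $\Psi_-$ with the sign $-$. Averaging over the nonnegative points gives

$$\mathbb E\Big[f\int H\,dg_-\Big]\ge\frac n{n+1}\,\mathbb E[(fS)(\mathcal D^+)]\ge\frac n{n+1}\,\mathbb E[G_2fS].$$

Thus the hypothesis of Lemma 3 holds with

$$c_1=2\sqrt{\frac B{\gamma n}},\qquad c_2=\frac{e^{-nz}}\gamma,\qquad\xi=\frac1\gamma\Big(|G_1-1|+|G_2-1|+\frac1{n+1}\Big).$$

For $J\sim\mathrm{Bin}(n,z_k)$, we have

$$\mathbb E\frac1{(J+1)\cdots(J+r)}\le\frac1{(n+1)\cdots(n+r)z_k^r},\qquad \frac1{(J+1)^2}\le\frac1{(J+1)(J+2)}+\frac3{(J+1)(J+2)(J+3)}.$$

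Hence $\mathbb EG_k^2\le1+3/(nz)$. Also $\mathbb EG_k=1-(1-z_k)^{n+1}$. It follows that $\mathbb E(G_k-1)^2\le4/(nz)$, and so $\|\xi\|_2\le5/(\gamma\sqrt{nz})$.

**Step 3: Conclusion.** Apply Lemma 3 with $\Delta=0$, and put $L=\mathbb E[\bar x/\zeta]\ge1$. By Cauchy–Schwarz,

$$2\,\mathbb E\big[\xi\sqrt{\bar x/\zeta}\big]\le\frac{10L}{\gamma\sqrt{nz}}.$$

Since $h\ge\bar x/\sqrt{nz}$ and $2y^{3/4}e^{-y}\le1$ for $y\ge0$, we have $2c_2\sqrt{\bar x/h}\le L/(\gamma\sqrt{nz})$. Finally, $L\le\sqrt\alpha\,\mathbb E[(\zeta+a(\zeta))/\zeta^2]$. The assumption on $h$ now yields

$$\mathbb E[q_\zeta/\zeta^2]\le h\,\mathbb E\frac{\zeta+a(\zeta)}{\zeta^2}=1-\mathbb E\frac{a(\zeta)^2}{\zeta^2}.$$

Together with Step 1, this proves the first bound. The second follows from $\max_j|\beta(X_{n+j})|\le\big(\sum_j\beta(X_{n+j})^2\big)^{1/2}$. ∎

### A.5 Auxiliary Results

The first lemma is the standard leave-one-out identity for BH.

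**Lemma 1.** *Let $p_j=p(X_{n+j})$, where the function $p$ is determined by the calibration data. For any bounded function $\phi$ of a test patient,*

$$\mathbb E\left[\frac{\sum_{j\in\mathcal R}\phi_j}{|\mathcal R|\vee1}\right]=\alpha\,\mathbb E\left[\frac{\phi_1\,\mathbb I\{p_1\le\sigma\}}\sigma\right].$$

*The first test patient is independent of $(p,\sigma)$.*

*Proof.* BH flags patient $1$ exactly when $p_1\le\sigma$, and in that case $|\mathcal R|=K=m\sigma/\alpha$. Symmetry among the test patients gives the identity. The threshold $\sigma$ does not involve patient $1$. ∎

**Lemma 2.** *Fix $s\ge B$ and a sign $\pm$. There is a function $H(u;\mathcal D)\in[0,1]$ that vanishes for $u>u_s$ and depends only on the points with $U_i<u$ and $Y_i>0$. With $S=\sum_iH(U_i)Y_i$, it satisfies $0\le S\le s$ and*

$$Q_s^\pm\le\sqrt{Bs}\pm\Big(\int H\,dg-S\Big).$$

*Moreover, for every bounded symmetric function $f$ of the sample,*

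$$\mathbb E\Big[f(\mathcal D)\int H\,dg\Big]=\frac n{n+1}\,\mathbb E\sum_{i=0}^nf(\mathcal D_{-i})\,H(U_i;\mathcal D^+)\,Y_i. \tag{8}$$

*Proof.* Put $M=\pm(g-N)$, $M^*(u)=\sup_{[0,u]}M$, $R=M^*-M$, and $c=\sqrt{Bs}$. Define $\Phi$ by

$$\Phi(0)=0,\qquad\Phi'(r)=\min\{1,(1-r/c)_+\}.$$

Then $\Phi\le c/2$, $\Phi(r)=r$ for $r\le0$, and $\Phi'$ is $1/c$-Lipschitz. Set

$$H(u)=\Phi'(R(u^-))\,\mathbb I\{u\le u_s\}.$$

The event $u\le u_s$ is the event $N(u^-)\le s-B$, so $H$ has the stated dependence. The labels are distinct, so $N(u_s)\le s$. This gives $S\le s$, and the squared jumps of $M$ up to $u_s$ sum to at most $Bs$.

Consider $\Phi(R)-M^*$ on $[0,u_s]$. Between jumps, $M^*$ is absolutely continuous and increases only where $R=0$. The differential of $\Phi(R)-M^*$ there is $-H\,dM$. When $M$ jumps by $y$, its increment is

$$\Phi(R(u^-)-y)-\Phi(R(u^-))\ge-H(u)y-\frac{y^2}{2c}.$$

Summing these contributions,

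$$M^*(u_s)\le\frac c2+\frac{Bs}{2c}+\int H\,dM,$$

which is the first claim.

The left side of (8) equals $n\,\mathbb E[f(\mathcal D_{-0})H(U_0;\mathcal D_{-0})Y_0]$. Since $H(u)$ depends only on points strictly before $u$, we have $H(U_i;\mathcal D_{-i})=H(U_i;\mathcal D^+)$. Exchangeability of the $n+1$ points proves (8). ∎

**Lemma 3.** *Let $0<h<\bar x$ and $0\le\Delta\le h$. Put $a(x)=x-h$ and $\omega(x)=1/\{x(x-\Delta/2)\}$. Let $q_x\ge0$ be a nondecreasing process on $[h,\bar x]$, let $\zeta\in[h,\bar x]$ and $\xi\ge0$ be random variables, and let $c_1,c_2\ge0$. Suppose that, for every $x\in[h,\bar x]$,*

$$\mathbb E[q_x\mathbb I\{\zeta\le x\}]\le\mathbb E\big[(c_1a(x)+\xi a(x)^2)\,\mathbb I\{\zeta\le x\}\big]+c_2a(x)^2.$$

*Then*

$$\mathbb E[q_\zeta\omega(\zeta)]\le c_1\mathbb E[(\zeta+a(\zeta))\omega(\zeta)]-\frac{c_1}{\bar x}+2\,\mathbb E\Big[\xi\sqrt{\bar x/\zeta}\Big]+2c_2\sqrt{\bar x/h}.$$

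*Proof.* Let $\nu$ be the measure on $[h,\bar x]$ with $\nu([y,\bar x])=\omega(y)$. Since $q$ is nondecreasing,

$$q_\zeta\,\omega(\zeta)\le\int q_x\,\mathbb I\{\zeta\le x\}\,\nu(dx).$$

Integrate the hypothesis against $\nu$. It remains to bound two deterministic integrals.

The function $x^2\omega(x)$ is nonincreasing and at least one. Hence

$$\int_{[y,\bar x]}a\,d\nu=a(y)\omega(y)+\int_y^{\bar x}\omega(x)\,dx\le(y+a(y))\omega(y)-\frac1{\bar x}.$$

Also $a(x)\omega(x)\le1/x$, so

$$\int_{[y,\bar x]}a^2\,d\nu=a(y)^2\omega(y)+2\int_y^{\bar x}a(x)\omega(x)\,dx\le1+2\log\frac{\bar x}y\le2\sqrt{\frac{\bar x}y}.$$

Use these bounds at $y=\zeta$, and use the second at $y=h$ for the term containing $c_2$. ∎
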